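# The values of the projective rank and the fractional minimum rank of a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which real numbers occur as the projective rank of a finite graph, or equivalently as a fractional minimum positive semidefinite rank. They are $1$ and the upper semicomputable reals $x\ge2$. In particular, there are graphs of projective rank $\sqrt5$ and $\pi$, which answers the rationality question for this parameter. There is also a single graph whose projective rank is not a computable number.

## 1. Introduction

A *$d/r$-representation* of a graph $G$ assigns an $r$-dimensional subspace of $\mathbb C^d$ to each vertex, so that adjacent vertices receive orthogonal subspaces. The *projective rank* of Mančinska and Roberson [12] is
$$\xi_f(G)=\inf\{d/r: G\text{ has a }d/r\text{-representation}\}.$$
Hogben, Palmowski, Roberson and Severini [7] proved that the fractional minimum positive semidefinite rank satisfies $\operatorname{mr}_f^+(G)=\xi_f(\overline G)$.

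Hogben, Palmowski, Roberson and Young [8] introduced the fractional positive semidefinite forcing number as a combinatorial counterpart of $\operatorname{mr}_f^+$. They found that it is always an integer, computed by a finite game. For the rank itself, even rationality was left open [7, §§1.1, 2.2]. The question is related to Tsirelson's problem [15].

**Previous results.** The projective rank lies between $\vartheta(\overline G)$ and $\chi_f(G)$, so Kneser graphs realize every rational number $\ge2$ [12]. It is multiplicative under lexicographic products [2], and further exact values are computed in [11, 18]. To my knowledge, no irrational value was known. The non-closure theorems for quantum correlations [3, 17], the theorem $\mathrm{MIP}^*=\mathrm{RE}$ [9], and its version for independent set games [13] do not provide one.

**New results.** A real $x$ is *upper semicomputable* if the rationals greater than $x$ form a recursively enumerable set. It is *lower semicomputable* if $-x$ is upper semicomputable, and *computable* if it is both.

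**Theorem 1.** *A real number $x$ is the projective rank of a nonempty finite graph if and only if $x=1$, or $x\ge2$ and $x$ is upper semicomputable. The same holds for $\operatorname{mr}_f^+$, as defined in* [7].

**Corollary 2.**

1. *There are graphs of projective rank $\sqrt5$, $e$ and $\pi$. There is also a graph of integer projective rank for which the infimum is not attained.*
2. *There is a graph whose projective rank is a noncomputable number in $(2,3)$. Its tracial rank* [15] *is strictly smaller than its projective rank.*
3. *Let $A$ be a computable rational-valued graph parameter with $0<A\le\xi_f$. Then there is $\varepsilon>0$ such that $\xi_f(G)\ge |V(G)|^{\varepsilon}A(G)$ for infinitely many $G$. In particular, no algorithm approximates $\xi_f$ within a constant factor.*

Forcing games are designed to give computable lower bounds on minimum rank. By part 3, any such bound on $\operatorname{mr}_f^+$ is infinitely often off by a polynomial factor, whatever the rules of the game.

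The proof of Theorem 1 has one deep input. It is the refinement of $\mathrm{MIP}^*=\mathrm{RE}$ due to Natarajan and Zhang [14]; see also [4, 13].

**Theorem A.** *There are a finite set $Q$ and a constant $\varepsilon_0>0$ with the following property. To each Turing machine $M$ of description length $n$ one can associate a synchronous two-player game. Its questions are uniform on $Q\times Q$, its answers have length $\operatorname{polylog}n$, and its winning predicate is computable in polynomial time from $M$, the questions and the answers. Moreover:*

- *If $M$ halts, there is a perfect finite-dimensional synchronous strategy. That is, there are projective measurements $(A^q_a)_a$, $q\in Q$, on one finite-dimensional space, with $A^q_aA^{q'}_{a'}=0$ for every losing tuple $(q,q',a,a')$.*
- *If $M$ does not halt, every finite-dimensional entangled strategy loses with probability at least $\varepsilon_0$.*

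Theorem A is not needed for algebraic values or for $\pi$; see the end of Section 4.

**Outline.** Since $\xi_f$ is an infimum, we must control matrices that satisfy equations only up to errors of small rank. To obtain an exact value, the control must be linear in the error.

Section 3 compresses an efficiently generated infinite list of matrix equations into a finite list. Section 4 uses this to encode a real number with an absolute linear error bound. Section 5 converts the equations into a graph in which every error costs more dimension than it saves. Section 6 extends the resulting interval of values to $[2,\infty)$.

Section 3 is in the spirit of Higman embeddings with polynomial control [1], and the form of Theorem 1 follows Hochman and Meyerovitch [6]. Section 5 combines von Staudt's method with Peres's configuration [16]. Lemma 9 is a subspace version of the equality of the fractional local chromatic number and the fractional chromatic number [10].

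## 2. Equations modulo small rank

Relative to a reference dimension $r$, put
$$\operatorname{rk}X=\frac{\operatorname{rank}X}{r},\qquad \operatorname{tr}X=\frac{\operatorname{Tr}X}{r},\qquad \|X\|_2^2=\operatorname{tr}X^*X.$$
Projections are orthogonal, and contractions are matrices of operator norm at most $1$. When an error parameter $\delta\ge0$ is given, $X\approx Y$ means $\operatorname{rk}(X-Y)=O(\delta)$. Such relations can be added, multiplied by arbitrary matrices, and passed to adjoints.

We use four elementary facts.

- **(R1)** $|\operatorname{tr}X|\le\|X\|\operatorname{rk}X$ and $\|X\|_2^2\le\|X\|^2\operatorname{rk}X$.
- **(R2)** Let $P$ be a projection with $T=TP$ and $T^*T\approx P$. Then $T\approx S$, where $T=S|T|$ is a polar decomposition with $S=SP$. Indeed, $T-S=S(|T|-P)$, and $|T|-P$ has the same rank as $T^*T-P$.
- **(R3)** If $X\approx X^*X$, then $X\approx P$, where $P$ projects onto $\ker(X-1)$. Indeed, $X\approx X^*$ and $(X-1)X\approx0$. Hence $X\approx PX$, and taking adjoints gives $X\approx XP=P$.
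- **(R4)** For projections $P,P'$, the subspace $\operatorname{ran}P\cap\ker P'$ has codimension $\operatorname{rank}(P'P)$ in $\operatorname{ran}P$. So nearly orthogonal subspaces can be trimmed to orthogonal ones.

A *relation* is an integer polynomial in noncommuting variables and their adjoints; we also write $f=g$ for the relation $f-g$. It is *$L$-bounded* if it is a sum of at most $L$ terms $\pm w$, where each $w$ is a word of length at most $L$. Its *defect* at a tuple of $r\times r$ matrices is the normalized rank of its value.

A *$\delta$-solution* of a system of relations is a tuple of contractions, of any common size $r\ge1$, at which every relation has defect at most $\delta$.

Unless stated otherwise, implied constants depend only on the bound $L$. They do not depend on the number of variables or relations.

## 3. From infinitely many relations to finitely many

### 3.1 Folding a sequence

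A *chain system* consists of a set of variables $\mathbf X$ and a set of $L$-bounded relations $f(\mathbf X,\mathbf X',\mathbf X'')$, each designated *initial* or *recurrent*. For a sequence of matrix tuples $\mathbf X_1,\mathbf X_2,\dots$, the *instance of $f$ at $n$* is $f(\mathbf X_n,\mathbf X_{n+1},\mathbf X_{n+2})$. Initial relations are imposed at $n=1$, and recurrent relations at every $n\ge1$.

We define the *folded system* using $2\times2$ block matrices. Its variables and relations are the entries of the matrices below.

Take *tower variables* $B,C,U_0,\dots,U_4$, and abbreviate
$$\beta=B^*B,\quad \gamma=C^*C,\quad \alpha=1-\beta-\gamma,\quad P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad \Phi(Y)=\sum_{s=0}^4U_s^*YU_s.$$
The *tower relations* are the following, for distinct $s,s'\in\{1,2,3,4\}$:
$$
\begin{aligned}
&\beta U_0=U_0(\beta-\alpha),\qquad \gamma U_0=U_0(\gamma+\alpha),\\
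&U_s\beta=0,\qquad \gamma U_s=0,\qquad 2\alpha U_s=U_s\alpha,\\
&\Phi(1)=1,\qquad U_0U_0^*+U_sU_s^*=1-P,\qquad U_sU_{s'}^*=0,\qquad(\beta+\gamma)P=0.
\end{aligned}\tag{1}
$$
For each variable $X$, add a block matrix $\tilde X$ and the relations $[\tilde X,\beta]=[\tilde X,\gamma]=0$. For each relation $f$, put $\tilde f=f(\tilde{\mathbf X},\Phi\tilde{\mathbf X},\Phi^2\tilde{\mathbf X})$. Add the relation $\tilde f$ if $f$ is recurrent, and $\tilde fP$ if $f$ is initial.

The folded system is $L'$-bounded, where $L'$ depends only on $L$.

**Lemma 3.**

(a) *Every assignment of $r\times r$ matrices to the folded system determines $r\times r$ matrices $X_n$ with $\|X_n\|\le\|\tilde X\|$ and the following properties. Suppose the tower relations have defect at most $\delta$. Then $X_1\approx\tilde X_{11}$. If the folded form of $f$ and the commutation relations for its variables also have defect at most $\delta$, then each imposed instance of $f$ at $n$ has defect $O(n^3\delta)$.*

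(b) *Given $N\ge3$ and sequences of contractions $X_n$, there is an assignment of contractions to the folded system with $\tilde X_{11}=X_1\otimes1$ and the following properties. The tower and commutation relations have defect $O(1/N)$. If the imposed instances of $f$ at $n\le N$ have defect at most $\varepsilon$, then its folded form has defect at most $2\varepsilon+O(1/N)$.*

*Proof.* For $n=2^i+k$ with $0\le k<2^i$, put
$$\alpha_n=2^{-i},\qquad\gamma_n=k\alpha_n,\qquad\beta_n=1-\alpha_n-\gamma_n,\qquad M_n=4^i.$$
Then $M_n\le n^2$ and $\sum_n1/M_n=2$. Call $n$ *splitting* if $n+1$ is a power of two. This is equivalent both to $\beta_n=0$ and to $\gamma_{n+1}=0$. The ratio $m_n=M_{n+1}/M_n$ is $4$ if $n$ is splitting and $1$ otherwise.

(a) Let $\Pi_n$ project onto $\ker(\beta-\beta_n)\cap\ker(\gamma-\gamma_n)$. The first line of (1) gives $\alpha U_0\approx U_0\alpha$, and hence
$$\beta U_0^*\approx U_0^*(\beta+\alpha),\qquad\gamma U_0^*\approx U_0^*(\gamma-\alpha).$$
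So, on a subspace of codimension $O(\delta r)$, the first two lines of (1) specify how each $U_s$ and $U_s^*$ moves joint eigenvectors of $\beta$ and $\gamma$. Since $\beta$ and $\gamma$ have no negative eigenvalues, we obtain the following, uniformly in $n$ and for $1\le s\le4$.

- If $n$ is not splitting, then $U_0\Pi_n\approx\Pi_{n+1}U_0$ and $U_s\Pi_n\approx0\approx\Pi_{n+1}U_s$.
- If $n$ is splitting, then $U_s\Pi_n\approx\Pi_{n+1}U_s$ and $U_0\Pi_n\approx0\approx\Pi_{n+1}U_0$.

Likewise $U_0^*\Pi_1\approx0\approx U_1^*\Pi_1$, because $-1$ is not an eigenvalue of $\gamma$ and $2$ is not an eigenvalue of $\alpha$. The last line of (1) now gives $\Pi_1\approx P\Pi_1$ and $P\approx\Pi_1P$. Thus $P\approx\Pi_1$, and $P\Pi_n\approx0$ for $n\ge2$.

Let $T_n=U_0$ if $n$ is not splitting, and let $T_n$ be the block column with entries $U_1,\dots,U_4$ otherwise. Let $S_n$ be the partial isometry in the polar decomposition of $(1_{m_n}\otimes\Pi_{n+1})T_n\Pi_n$. The estimates above, the last line of (1), and (R2) give
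$$S_n\approx T_n\Pi_n,\qquad S_n^*S_n\approx\Pi_n,\qquad S_nS_n^*\approx1_{m_n}\otimes\Pi_{n+1}.$$
They also give, for every $Y$,
$$\Pi_n\Phi(Y)\Pi_n\approx S_n^*(1\otimes Y)S_n,\qquad[\Phi(Y),\Pi_n]\approx T_n^*(1\otimes[Y,\Pi_{n+1}])T_n.\tag{2}$$

Let $J:\mathbb C^r\to\mathbb C^r\oplus\mathbb C^r$ be the first inclusion. Define
$$W_1=\Pi_1J,\qquad W_{n+1}=(1_{M_n}\otimes S_n)W_n,\qquad\varphi_n(Y)=W_n^*(1_{M_n}\otimes Y)W_n.$$
Each $W_n$ is a contraction with $(1\otimes\Pi_n)W_n=W_n$. The step from $n$ to $n+1$ adds an error $O(M_n\delta)$, so
$$\operatorname{rk}(W_n^*W_n-1)=O(n^3\delta),\qquad\operatorname{rk}(W_nW_n^*-1_{M_n}\otimes\Pi_n)=O(n^3\delta).\tag{3}$$
The map $\varphi_n$ is linear, preserves adjoints, and satisfies $\operatorname{rk}\varphi_n(Y)\le n^2\operatorname{rk}Y$. By (2) and (3), the following hold up to normalized rank $O(n^3\delta)$:
$$\varphi_n(1)=1,\qquad\varphi_n(\Phi Y)=\varphi_{n+1}(Y),\qquad\varphi_n(YY')=\varphi_n(Y)\varphi_n(Y')\ \text{ if }[Y',\Pi_n]\approx0.$$

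The commutation relations show that $\tilde X$ and $\tilde X^*$ both preserve $\operatorname{ran}\Pi_n$ up to rank $O(\delta r)$. Hence $[\tilde X,\Pi_n]\approx0$ for all $n$. By (2), the same holds for $\Phi\tilde X$ and $\Phi^2\tilde X$. Set $X_n=\varphi_n(\tilde X)$. Then the instance of $f$ at $n$ differs from $\varphi_n(\tilde f)$ by normalized rank $O(n^3\delta)$. Together with $P\approx\Pi_1$, this proves (a).

(b) Let the $X_n$ act on $H$, and put $K_n=H\otimes\mathbb C^{M_N/M_n}$ for $n\le N$. Let $r=\dim K_1$. Since $\sum 1/M_n=2$, we can place $K_1,\dots,K_N$ orthogonally in $K_1\oplus K_1$, with $K_1$ as the first summand.

On $K_n$, let $B$, $C$ and $\tilde X$ act as $\sqrt{\beta_n}$, $\sqrt{\gamma_n}$ and $X_n\otimes1$. For $n<N$, choose a unitary $K_n\to K_{n+1}^{\oplus m_n}$ that acts trivially on the factor $H$. It defines $U_0$ on $K_n$ if $m_n=1$, and $U_1,\dots,U_4$ on $K_n$ if $m_n=4$. Set all unspecified blocks to zero.

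For $n\le N-2$, the tower and commutation relations vanish on $K_n$, and $\tilde f$ acts on $K_n$ as its instance at $n$ tensored with the identity. The sum of these spaces has codimension $O(r/N)$. ∎

### 3.2 Simulating a machine

A *relation machine* is a deterministic one-tape Turing machine that runs forever, starting from a blank tape with cells $1,2,\dots$. Cell $1$ holds a marker $\#$ and is never visited. The head is at cell $2$ at time $1$.

Each cell $a\ge2$ is associated with a matrix variable $x_a$. There are three pointers $a_1,a_2,a_3$, which do not affect the computation. A state may carry one of two kinds of label:

- "Load $i$" sets $a_i$ to the current head position.
- "Assert $f$", for a $4$-bounded relation $f$, *emits* the relation $f(x_{a_1},x_{a_2},x_{a_3})$.

We assume that all pointers are loaded before the first assertion.

**Proposition 4.** *There are absolute constants $L_1,C_1$ such that each relation machine has a finite $L_1$-bounded system, with a distinguished variable $Z$, satisfying the following.*

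(a) *Every $\delta$-solution yields matrices $x_a$ of the same size and of norm at most $4$, such that $\operatorname{rk}(x_2-Z)\le C_1\delta$ and every relation emitted by time $n$ has defect at most $C_1n^{10}\delta$.*

(b) *If contractions $x_a$ satisfy all relations emitted by time $N\ge 3$, there is a $(C_1/N)$-solution with $Z=x_2\otimes1$.*

*Proof.* Let $\sigma(a,b)$ be the symbol in cell $a$ at time $b$, including the state if the head is there. There is a local rule $F$ with
$$\sigma(a+1,b+1)=F(\sigma(a,b),\sigma(a+1,b),\sigma(a+2,b)).$$
At each position $(a,b)$ with $a,b\ge1$, take variables $X,R_1,R_2,R_3$, and a variable $I_\sigma$ for each symbol $\sigma$. For all positions and symbols, impose
$$
\begin{gathered}
I_\#(1,b)=1,\qquad I_{\rm start}(2,1)=1,\qquad I_{\rm blank}(a+2,1)=1,\\
\bigl(I_{F(\sigma,\sigma',\sigma'')}(a+1,b+1)-1\bigr)I_\sigma(a,b)I_{\sigma'}(a+1,b)I_{\sigma''}(a+2,b)=0,
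\end{gathered}\tag{4}
$$
$$X(a,b+1)=X(a,b),\qquad R_i(a+1,b)=R_i(a,b),\qquad X(1,1)=X(2,1).\tag{5}$$
For each symbol $\sigma$ that includes a state, also impose
$$
\begin{aligned}
(R_i(a,b+1)-X(a,b))\,I_\sigma(a,b)&=0&&\text{if the state loads }i,\\
(R_i(a,b+1)-R_i(a,b))\,I_\sigma(a,b)&=0&&\text{if it does not load }i,\\
f(R_1(a,b),R_2(a,b),R_3(a,b))\,I_\sigma(a,b)&=0&&\text{if it asserts }f.
\end{aligned}\tag{6}
$$

This is a chain system in the coordinate $a$, with variables indexed by $b$. Fold it. Then give each tower variable one copy for each $b$, use that copy in the relations at $b$, and require consecutive copies to be equal. The result is a chain system in $b$ with finitely many variables and relations. Fold it again. This is the required finite system, and $Z$ is the upper left entry of the twice folded $X$.

For (b), let $I_\sigma(a,b)$ be the scalar indicator of $\sigma(a,b)=\sigma$. Put $X(a,b)=x_a$, with $x_1=x_2$. Let $R_i(a,b)$ be the matrix selected by pointer $i$ at time $b$, or $0$ before the first load. All relations with $b\le N$ hold exactly. Apply Lemma 3(b) twice.

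For (a), Lemma 3(a) first gives defects $O(b^3\delta)$ at $b$. Replacing the tower variables at $b$ by those at $1$ changes this bound to $O(b^4\delta)$. A second application gives matrices of norm at most $4$ for which (4)–(6) have defect $O(a^3b^4\delta)$ at $(a,b)$. Put $x_a=X(a,1)$. Then $x_2\approx Z$.

Consider the cells with $a+b\le2n+1$. For each, take the one relation in (4) that derives its true symbol. The common kernel of these $O(n^2)$ relations has codimension $O(n^9\delta r)$. By induction on $b$, each $I_{\sigma(a,b)}(a,b)$ in this region fixes that kernel pointwise.

Along the path of the head up to time $n$, we may therefore delete the factor $I_\sigma$ from (6), at a cost of $O(n^9\delta)$ per step. Telescoping with (5) shows that each register $R_i$ is within normalized rank $O(n^{10}\delta)$ of the selected $x_{a_i}$. The last line of (6) now proves (a). None of these bounds involves the number of states. ∎

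## 4. Encoding a real number

**Proposition 5.** *There is an absolute constant $L$ with the following property. For every lower semicomputable $y\in(0,1]$ there is a finite $L$-bounded system, with a distinguished variable $E$, such that:*

(a) *every $\delta$-solution of size $r$ has $\dim\ker(E-1)\le(y+12\delta)r$;*

(b) *for every $\varepsilon>0$ there is an $\varepsilon$-solution in which $E$ is a projection and $|\operatorname{tr}E-y|\le\varepsilon$.*

*Proof.* Write $y=0.y_1y_2\ldots$ in binary, with infinitely many ones. Let $k$ be an integer to be chosen later, and put $y'=0.y_{k+1}y_{k+2}\ldots$. Call a finite binary string $s$ *good* if $0.s<y'$, and *bad* otherwise.

**The relations.** For $s\in\{0,1\}^j$, we can write down in time polynomial in $j+k$ a machine that halts exactly when $0.y_1\dots y_ks<y$, that is, when $s$ is good. Let $\mathcal G_s$ be its game from Theorem A. By adding answers that always lose, we may assume that the answer set depends only on $j+k$.

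For each tuple $\tau=(q,q',a,a')$, construct a NAND circuit of size polynomial in $j+k$ that, on input $s$, outputs $1$ exactly when $\tau$ loses in $\mathcal G_s$.

Take variables $t_1,t_2,\dots$ and $Y_1,Y_2,\dots$. At *level $j$*, take fresh variables $A^q_a$ and a fresh variable for each gate of each circuit. The *wires* of level $j$ are the inputs $t_1,\dots,t_j$ and these gate variables. Let $w_\tau$ be the output wire for $\tau$. The relations of level $j$ are:

1. $2Y_j=t_j+Y_{j+1}$.
2. Each wire and each $A^q_a$ satisfies $X=X^*X$ and commutes with every wire.
3. $A^q_aA^q_{a'}=0$ for $a\ne a'$, and $\sum_aA^q_a=1$. The sum is expressed using variables for its partial sums.
4. $w=1-w'w''$ for each gate $w$ with inputs $w',w''$.
5. $A^q_a\,w_\tau\,A^{q'}_{a'}=0$ for each $\tau$.

All these relations are $4$-bounded and involve at most three variables. A relation machine can emit them level by level, with $x_2=Y_1$. It first writes $y_1\dots y_k$ from its finite control, and then runs a program that does not depend on $k$. It finishes level $j$ by time $\theta(j+k)$, where $\theta(n)=2^{\operatorname{polylog}n}$ depends on $y$ but not on $k$.

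Take the finite system that Proposition 4 gives for this machine. Put $Z_{k+1}=Z$, and add new variables $Z_1,\dots,Z_k,E,U,B$ with the relations
$$2Z_i=y_i+Z_{i+1}\ \ (1\le i\le k),\qquad E=E^*E,\qquad U^*U=1,\qquad E-Z_1=UBU^*-B.\tag{7}$$

**Proof of (b).** Choose $J$ large. Let $t_j$ be the scalar $y_{k+j}$ for $j\le J$, and $0$ for $j>J$. Give the wires and the $Y_j$ the corresponding scalar values in $[0,1]$.

Every string $t_1\dots t_j$ is good. So any finite number of levels can be satisfied exactly, on the tensor product of the spaces of their perfect strategies. Proposition 4(b) gives solutions of arbitrarily small defect in which $Z$ is scalar. Extend them so that $Z_1$ is the scalar $\lambda=0.y_1\dots y_{k+J}$.

Now tensor with $\mathbb C^h$, where $h=2^{k+J}$. Let $B=\operatorname{diag}(\{i\lambda\})_{i\in\mathbb Z/h}$, where braces denote fractional parts. Let $U$ be the cyclic shift with $UBU^*=\operatorname{diag}(\{(i-1)\lambda\})$. Then
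$$E=\operatorname{diag}\bigl(\lfloor i\lambda\rfloor-\lfloor(i-1)\lambda\rfloor\bigr)$$
is a projection of normalized trace $\lambda$, and (7) holds. Since $\lambda\to y$ as $J\to\infty$, this proves (b).

**Proof of (a).** Take a $\delta$-solution and apply Proposition 4(a). Use (R3) to replace all wires by projections; each $t_j$ is replaced once, for all levels. Use (R3) and (R4) to replace each family $(A^q_a)_a$ by a projective measurement, adding the leftover subspace to one outcome.

Fix $j$ and write $\theta=\theta(j+k)$. At level $j$ these changes have normalized rank at most $\theta^{O(1)}\delta$. By (R1), the commutators in item 2 and the relations in items 4 and 5 now have $\|\cdot\|_2$-norm at most some $\eta$ with $\eta^2\le\theta^{O(1)}\delta$.

List the wires of level $j$ as $p_1,\dots,p_h$, starting with $t_1,\dots,t_j$. Write $p^{(1)}=p$ and $p^{(0)}=1-p$, and define
$$K_z=p_h^{(z_h)}\cdots p_1^{(z_1)}\qquad(z\in\{0,1\}^h).$$
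Since $\sum_zK_z^*K_z=1$, the numbers $\|K_z\|_2^2$ form a probability distribution.

For families indexed by $z$, write $F_z\simeq F'_z$ if $\bigl(\sum_z\|F_z-F'_z\|_2^2\bigr)^{1/2}=O(h\eta)$. If $X$ is a wire or one of the $A^q_a$, then
$$XK_z\simeq K_zX,\qquad p_iK_z\simeq z_iK_z.\tag{8}$$
To prove the first estimate, expand $[X,K_z]$ by the Leibniz rule. By Pythagoras, the term containing $[X,p_l]$ has total squared norm $2\|[X,p_l]\|_2^2$. For the second, commute $p_i$ in the same way until it reaches $p_i^{(z_i)}$.

For a gate, (8) gives
$$(z_w-1+z_{w'}z_{w''})K_z\simeq K_z(w-1+w'w'')\simeq0.$$
So $z$ violates some gate with probability at most $\theta^{O(1)}\delta$. Similarly,
$$z_{w_\tau}A^q_aK_zA^{q'}_{a'}\simeq K_zA^q_aw_\tau A^{q'}_{a'}\simeq0.\tag{9}$$

Suppose that $z$ violates no gate, that $s=z_1\dots z_j$ is bad, and that $K_z\neq0$. Regard $K_z$, normalized, as a state in $\mathbb C^r\otimes\mathbb C^r$. Let the two players measure $A^q_a$ and $(A^{q'}_{a'})^{\mathsf T}$. This strategy loses $\mathcal G_s$ with probability at least $\varepsilon_0$, so
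$$\varepsilon_0\|K_z\|_2^2\le\sum_\tau z_{w_\tau}\|A^q_aK_zA^{q'}_{a'}\|_2^2.$$
Summing over these $z$ and using (9), we obtain
$$\Pr(z_1\dots z_j\text{ is bad})\le\theta(j+k)^{O(1)}\delta.\tag{10}$$

The marginal probability of $s\in\{0,1\}^j$ is $\|t_j^{(s_j)}\cdots t_1^{(s_1)}\|_2^2$. These distributions are consistent as $j$ varies, so they define a random real $\zeta=0.s_1s_2\ldots$. Summing over $s_1,\dots,s_{j-1}$ in that order gives $\Pr(s_j=1)=\operatorname{tr}t_j$.

If $\zeta>y'$, then some prefix is bad. If the first bad prefix has length $j$, then $\zeta\le y'+2^{1-j}$. Hence
$$\sum_j2^{-j}\operatorname{tr}t_j=\mathbb E\zeta\le y'+\sum_j2^{1-j}\Pr(s_1\dots s_j\text{ is bad}).$$
Take traces in item 1, using (R1) and $\|Y_j\|\le4$. Combined with (10) and $Z\approx Y_1$, this gives
$$\operatorname{Re}\operatorname{tr}Z\le y'+\delta\sum_j2^{-j}\theta(j+k)^{O(1)}\le y'+C_y2^{k/2}\delta.$$
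Here $C_y$ does not depend on $k$, because $\theta$ is subexponential.

Choose $k$ so that $C_y2^{-k/2}\le1$. The relations $2Z_i=y_i+Z_{i+1}$ and (R1) give
$$\operatorname{Re}\operatorname{tr}Z_1\le 0.y_1\dots y_k+2^{-k}\operatorname{Re}\operatorname{tr}Z+4\delta\le y+5\delta.$$
The other relations in (7) give
$$\frac{\dim\ker(E-1)}r\le\operatorname{tr}E^*E\le\operatorname{Re}\operatorname{tr}E+2\delta\le\operatorname{Re}\operatorname{tr}Z_1+7\delta\le y+12\delta.\qquad∎$$

**Remark.** If the comparison $0.s<y$ is decidable in polynomial time, we can take $\mathcal G_s$ to have one question and one answer, and to be won exactly when $s$ is good. Theorem A is then unnecessary. This applies to algebraic $y$. It also applies to rational Möbius images of $\pi$, since $\pi$ is polynomial-time computable and has finite irrationality measure. The remaining steps change values only by rational Möbius maps.

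## 5. From relations to graphs

For $m\ge4$, let $R_m$ be the orthogonality graph of the lines spanned by the nonzero vectors in $\{0,\pm1\}^m$. Call the coordinate lines $e_1,\dots,e_m$ its *frame*. In this section implied constants may depend on $m$, which will be an absolute constant.

**Lemma 6.** *Let $(P_v)$ be the projections of a representation of $R_m$ by $r$-dimensional subspaces of a space of dimension $(m+\delta)r$. Any unitary $J_1:\mathbb C^r\to\operatorname{ran}P_{e_1}$ extends to a family of unitaries $J_i:\mathbb C^r\to\operatorname{ran}P_{e_i}$ such that, for every $v$, $P_v$ is within normalized rank $O(\delta)$ of the projection onto the range of $J_v=\sum_iv_iJ_i$.*

*Proof.* The projections of any orthogonal basis in $R_m$ have sum $\approx1$. Put $F_i=P_{e_i}$ and $X_{ij}=P_{e_i+e_j}-P_{e_i-e_j}$. Then $X_{ij}^2\approx F_i+F_j$, and $X_{ij}F_l=0$ for $l\ne i,j$.

Let $H_1,\dots,H_4$ be the projections assigned to
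$$(1,1,1,1),\quad(1,1,-1,-1),\quad(1,-1,1,-1),\quad(1,-1,-1,1),$$
padded with zeros. Comparing orthogonal bases that differ in two vectors gives
$$
\begin{aligned}
X_{12}+X_{34}&\approx H_1+H_2-H_3-H_4,\\
X_{13}+X_{24}&\approx H_1-H_2+H_3-H_4,\\
X_{14}+X_{23}&\approx H_1-H_2-H_3+H_4.
\end{aligned}
$$
Thus $(X_{12}+X_{34})(X_{13}+X_{24})\approx X_{14}+X_{23}$. Negating the first coordinate is an automorphism of $R_m$, so the same holds with each $X_{1j}$ negated. Adding the two relations gives
$$X_{23}\approx X_{12}X_{13}+X_{34}X_{24},\qquad\text{and so}\qquad F_2X_{23}\approx F_2X_{12}F_1X_{13}.$$

Put $T_{ij}=F_iX_{ij}F_j$. Multiply the last relation on the right by $F_2$ or by $F_3$, and permute coordinates. For distinct $i,j,l$ we obtain
$$F_iX_{ij}F_i\approx0,\qquad T_{ij}\approx T_{il}T_{lj}.$$
Hence $X_{ij}\approx T_{ij}+T_{ji}$ and $T_{ij}T_{ji}\approx F_i$. By (R2), for $i\ge2$ there is a unitary $J_i:\mathbb C^r\to\operatorname{ran}F_i$ with $J_i\approx T_{i1}J_1$. Then $T_{ij}\approx J_iJ_j^*$, and
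$$P_{e_i\pm e_j}\approx\tfrac12(J_i\pm J_j)(J_i\pm J_j)^*.$$

Now take any $v$. If $v_i=0$, then $J_i^*P_v=0$. If $v_i,v_j\ne0$ with $i\ne j$, then $v\perp v_ie_i-v_je_j$, so $v_iJ_i^*P_v\approx v_jJ_j^*P_v$. Fixing $j$ with $v_j\neq0$, we get
$$P_v\approx\sum_iJ_iJ_i^*P_v\approx J_v\,(v_jJ_j^*P_v).$$
The ranges of $P_v$ and $J_v$ both have dimension $r$. They therefore share a subspace of codimension $O(\delta r)$ in each. ∎

**Proposition 7.** *There are absolute positive integers $m,t$ such that, for every lower semicomputable $y\in(0,1]$, some graph $G$ has*
$$\xi_f(G)=m+2+\frac{1-y}{t},$$
*and the infimum is not attained.*

The proof uses the subspace form of the odd cycle inequality.

**Lemma 8.** *If subspaces $V_0,\dots,V_{2t}$ of a space $N$ are orthogonal whenever they are cyclically consecutive, then $\sum\dim V_i\le t\dim N$.*

*Proof.* The case $t=1$ is clear. For $t>1$, replace $V_1,V_2,V_3$ by the single subspace $V_1\cap V_3$. Since $V_1+V_3\perp V_2$, this decreases the sum of dimensions by at most $\dim N$. Apply induction. ∎

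*Proof of Proposition 7.* Start with the system of Proposition 5.

**Unitary variables.** The square contractions are exactly the averages of two unitaries. Substitute $X=(u_X+u'_X)/2$ for each variable and multiply each relation by $2^L$. Add a unitary variable $z$ with $z+1=u_E+u'_E$.

Next introduce a unitary variable for each word that occurs, for each of its subwords, and for their inverses. With $m=L2^L+5$, the system then has two kinds of relations:
$$\sum_{i=2}^{l}\pm w_i=0\quad(l\le m),\qquad\qquad w^*w'=w''.\tag{11}$$
The second kind defines the empty word, inverses and products. Each original relation follows from a bounded number of these.

**The graph $G_0$.** We glue copies of $R_m$ along their frames. One is the *reference copy*, indexed by $0$. A *standard assignment* gives vertex $v$ of copy $\alpha$ the range of
$$\sum_iv_iJ_iu_i^\alpha.$$
Here the $J_i$ are isometries from $\mathbb C^r$ with orthogonal ranges, the $u_i^\alpha$ are unitaries, and $u_1^\alpha=u_i^0=1$. Such an assignment respects the edges within each copy. An additional edge from $v$ in copy $\alpha$ to $v'$ in copy $\beta$ expresses the relation
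$$\sum_iv_iv_i'(u_i^\alpha)^*u_i^\beta=0.$$
Indeed, the left side has the same rank as the product of the two projections. We use the following edges.

| First endpoint | Second endpoint | Relation expressed |
|---|---|---|
| $e_1+e_i$ in $\alpha$ | $e_1-e_i$ in $\beta$ | $u_i^\alpha=u_i^\beta$ |
| $e_i+e_j$ in $0$ | $e_i-e_j$ in $\alpha$ | $u_i^\alpha=u_j^\alpha$ |
| $(1,\dots,1)$ in $0$ | $\sum_{i=2}^l\pm e_i$ in $\alpha$ | $\sum_{i=2}^l\pm u_i^\alpha=0$ |
| $e_2+e_3$ in $\alpha$ | $e_2-e_3$ in $\beta$ | $(u_2^\alpha)^*u_2^\beta=(u_3^\alpha)^*u_3^\beta$ |

For each unitary variable $w$, take a copy $\alpha(w)$. Use the second row to make its unitaries $u_2,\dots,u_m$ equal, and read $w$ as their common value. The first row then lets us set $u_i^\beta$, for any other copy $\beta\neq0$ and any $i\ge2$, equal to any variable or to $1$.

Express each additive relation in (11) with one new copy and the third row. Express $w^*w'=w''$ with two new copies and the fourth row, setting $(u_2^\alpha,u_2^\beta,u_3^\alpha,u_3^\beta)=(w,w',1,w'')$. This defines $G_0$.

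Let $T$ consist of $e_3,\dots,e_m$ and the vertices $e_1+e_2$ of the copies $0$ and $\alpha(z)$. In a standard assignment, the subspaces of $T$ span a space of dimension
$$mr-\dim\ker(z-1).\tag{12}$$

Consider any representation of $G_0$ by $r$-dimensional subspaces. Let all of them span dimension $Dr$, and let those of $T$ span dimension $D'r$. Put $\delta=D-m\ge0$. Apply Lemma 6 to every copy, inside the total span and with the same $J_1$. Each vertex is then within normalized rank $O(\delta)$ of one standard assignment.

We therefore obtain an $O(\delta)$-solution of the system in Proposition 5, with $z-1\approx2(E-1)$. By (12) and Proposition 5(a),
$$D-D'\le y+C(D-m)\tag{13}$$
for an absolute constant $C>0$.

**The graph $G$.** Fix an integer $t>C$. Add to $G_0$ a cycle $c_0c_1\dots c_{2t}$. Join $c_1,\dots,c_{2t}$ to all of $G_0$, and join $c_0$ to $T$.

**Lower bound.** Consider a representation of $G$ by $r$-dimensional subspaces in dimension $dr$. Let $N$ be the orthogonal complement of the span of $G_0$, so $\dim N=(d-D)r$. The subspaces of $c_1,\dots,c_{2t}$ lie in $N$. The subspace of $c_0$ meets $N$ in dimension at least $(1-D+D')r$. Lemma 8 and (13) give
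$$t(d-D)\ge2t+1-y-C(D-m).$$
Therefore
$$d\ge m+2+\frac{1-y}{t}+\Bigl(1-\frac Ct\Bigr)(D-m)\ge m+2+\frac{1-y}t.$$

Equality would force $\delta=0$ and give an exact solution of the finite system. That system contains tower relations. By (3), its size $r$ would be divisible by every $M_n$, which is impossible.

**Upper bound.** Take an $\varepsilon$-solution from Proposition 5(b). Put $\lambda=\operatorname{tr}E$ and $z=2E-1$. After tensoring with an identity matrix, all dimensions below are integers.

The solution gives a standard assignment in $\mathbb C^{mr}$ in which the two projections on each edge have a product of rank at most $\varepsilon r$. By (12), the orthogonal complement of the span of $T$ in $\mathbb C^{mr}$ has dimension $\lambda r$. Give this subspace to $c_0$.

Now add two orthogonal summands:

- In a summand of dimension $2\lambda r$, represent the path $c_1\dots c_{2t}$ by subspaces of dimension $\lambda r$.
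- In a summand of dimension $(2+1/t)(1-\lambda)r$, represent the whole cycle by subspaces of dimension $(1-\lambda)r$, using its usual fractional coloring.

Every vertex now has dimension $r$, and the total dimension is $(m+2+(1-\lambda)/t)r$. By (R4), trimming gives an exact representation by subspaces of dimension at least $(1-|V(G)|\varepsilon)r$. Pass to subspaces of a common dimension and let $\varepsilon\to0$. ∎

## 6. All values

For a graph $G$ and an integer $p\ge1$, define a graph $G_p$ as follows. Each vertex $v$ gives two vertices $v^+,v^-$ and a new $p$-clique joined to both. Each edge $uv$ gives the edges $u^+v^-$ and $u^-v^+$.

**Lemma 9.** *If $\xi=\xi_f(G)\ge p+1$, then $\xi_f(G_p)=p+2-\dfrac p{\xi-1}$.*

*Proof.* We measure dimensions in units of $r$.

For the upper bound, take a representation of $G$ of ratio $\xi'\ge\xi$, and put $c=p/(\xi'-1)\le1$. Scale it so that its subspaces $C_v$ have dimension $c$, in a space of dimension $c\xi'$. Add orthogonal summands $B^+$ and $B^-$, each of dimension $1-c$, and give $v^\pm$ the subspace $C_v\oplus B^\pm$.

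The total dimension is $c\xi'+2-2c=p+2-c$. The two subspaces at $v$ span dimension $2-c$, which leaves dimension $p$ for the clique. Let $\xi'\to\xi$.

For the lower bound, take a representation of $G_p$ in a space $H$ of dimension $d$. We have $d\ge p+1\ge2$, and we may assume $d<p+2$. Let $C_v$ be the intersection of the subspaces at $v^+$ and $v^-$, and let $B_v$ be the orthogonal complement of $C_v$ in their sum. The clique forces
$$c_v:=\dim C_v\ge c:=p+2-d>0.$$
Also $\dim B_v=2-2c_v$, and $C_u\perp C_v\oplus B_v$ for every edge $uv$ of $G$. Consequently the subspaces
$$\bigoplus_{i=0}^{n-1}B_v^{\otimes i}\otimes C_v\otimes H^{\otimes(n-i-1)}\subseteq H^{\otimes n}$$
are orthogonal for adjacent vertices of $G$. As $n\to\infty$, their relative dimensions tend to
$$\frac{c_v}{d-2+2c_v}\ge\frac c{d-2+2c}=\frac c{p+c}.$$
Hence $\xi\le1+p/c$, which rearranges to $d\ge p+2-p/(\xi-1)$. ∎

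**Proof of Theorem 1.** An edgeless graph has projective rank $1$, and any other graph has projective rank at least $2$. The existence of a $d/r$-representation is decidable by Tarski's theorem. So $\xi_f(G)$ is upper semicomputable.

Conversely, projective rank is additive under joins, since the two sides of a join span orthogonal subspaces. Join $t$ copies of the graph from Proposition 7 with a clique, possibly empty. This realizes every upper semicomputable $x\ge t(m+2)$.

Suppose that $p\ge1$ and that all upper semicomputable numbers $\ge p+2$ are realized. The map $g(\xi)=p+2-p/(\xi-1)$ is an increasing bijection from $(p+1,\infty)$ onto $(p+1,p+2)$. On its domain,
$$\xi-g(\xi)=\frac{(\xi-2)(\xi-p-1)}{\xi-1}>0.$$
Let $x\in(p+1,p+2)$ be upper semicomputable. The iterates $g^{-1}(x),g^{-2}(x),\dots$ are upper semicomputable and increasing. They must eventually reach $[p+2,\infty)$, since otherwise they would converge to a fixed point of $g$. Repeated use of Lemma 9 then realizes $x$.

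The value $p+1$ is realized by a clique. Downward induction to $p=1$ completes the proof. The statement for $\operatorname{mr}_f^+$ follows by taking complements. ∎

**Proof of Corollary 2.** Part 1 follows from Theorem 1, and from Proposition 7 with $y=1$.

For part 2, let $S$ be a recursively enumerable, nonrecursive set of positive integers. By Theorem 1, some graph $G$ has
$$\xi_f(G)=3-\sum_{n\in S}2^{-n}.$$
This number is upper semicomputable but not computable, so it is not lower semicomputable. The tracial rank is at most $\xi_f(G)$, and it is the increasing limit of an explicit sequence of semidefinite programs [5]. It is therefore lower semicomputable, and the inequality is strict.

For part 3, let $G^n$ be the $n$th lexicographic power of this graph. Then $\xi_f(G^n)=\xi_f(G)^n$ by [2, Theorem 27]. The number $a=\sup_nA(G^n)^{1/n}$ is lower semicomputable and at most $\xi_f(G)$, so $a<\xi_f(G)$. Define $\varepsilon>0$ by $|V(G)|^\varepsilon=\xi_f(G)/a$. Then $\xi_f(G^n)\ge|V(G^n)|^\varepsilon A(G^n)$ for every $n$. ∎
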